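# A short proof of the growth trichotomy for generalised Morrey spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haroske, Moura and Skrzypczak proved that the growth envelope function of a generalised Morrey space is either bounded, or equivalent to $t^{-1/p}$, or identically infinite. We prove this in half a page, with one construction for all cases, and obtain an exact formula. In a separate section we prove their two embedding criteria for generalised Besov–Morrey spaces without wavelets or atoms, and settle the case of those criteria that they left open.

## 1. The theorem

Let $d\ge1$, $0<p<\infty$ and $\varphi\in\mathcal G_p$. This means that $\varphi:(0,\infty)\to(0,\infty)$ is nondecreasing and
$$\psi(r):=r^{-d/p}\varphi(r)$$
is nonincreasing. For an axis-parallel cube $Q\subset\mathbb R^d$ of side $\ell$, put
$$[f]_Q=\varphi(\ell)\Big(\frac1{|Q|}\int_Q|f|^p\Big)^{1/p}=\psi(\ell)\,\|f\|_{L_p(Q)}.$$
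The generalised Morrey space $\mathcal M_{\varphi,p}$ consists of the measurable functions with $\|f\|:=\sup_Q[f]_Q<\infty$. Its *growth envelope function* is
$$\mathcal E(t)=\sup_{\|f\|\le1}f^*(t),\qquad t>0,$$
where $f^*(t)=\inf\{\sigma>0:|\{|f|>\sigma\}|\le t\}$. Using only dyadic cubes gives an equivalent quasi-norm, and so changes $\mathcal E$ by at most a constant factor. Put
$$a=\lim_{r\to0}\varphi(r)=\inf\varphi,\qquad b=\lim_{r\to\infty}\psi(r)=\inf\psi .$$

**Theorem 1.** *For every $t>0$, with the convention $1/0=\infty$,*
$$\mathcal E(t)=\frac1{\max\{a,\;b\,t^{1/p}\}}.$$
*In particular:*

1. *$\mathcal E$ is bounded if and only if $a>0$;*
2. *$\mathcal E(t)\sim t^{-1/p}$ on $(0,\infty)$ if and only if $a=0<b$;*
3. *$\mathcal E\equiv\infty$ if and only if $a=b=0$.*

### Previous results

For the classical Morrey spaces, where $\varphi(r)=r^{d/u}$ and $p<u<\infty$, Haroske and Moura [2] proved that $\mathcal E\equiv\infty$. The trichotomy 1–3 is the main theorem of Haroske, Moura and Skrzypczak [1, Theorem 2.17, with Corollaries 2.15 and 2.18 and Remark 2.19]. All references to [1] are to its arXiv version.

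Their proof, the only one I know of, has three separate parts.

- The bounded case and the upper estimate come from quoted embedding theorems.
- For $a=0<b$, a lemma rearranges simple functions. The number and size of the pieces are chosen for each level set in terms of $\varphi$.
- For $a=b=0$, an infinite sum of translated bumps is constructed. A sequence of radii is adapted to the decay of $\psi$, a sequence of centres is defined recursively from it, and the bumps meeting a ball are counted at every scale.

### What is new

The idea of cutting a function into small pieces and separating them is in [1, Lemma 2.16]; see also [3] for a related example on the circle. The new step is to let the *separation tend to infinity* as the pieces shrink. The resulting estimate contains both $a$ and $b$, so it covers all three cases at once. The infinite construction, the recursion and the counting are no longer needed. The one remaining construction does not depend on $\varphi$.

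The proof uses only Lebesgue's differentiation theorem and Chebyshev's inequality. It also gives the exact value of $\mathcal E$, which is not in [1]. For example, when $a>0$ it shows that $\mathcal E\sim1$ on $(0,1]$, and that this extends to all $t>0$ exactly when $b=0$.

Section 2 is the whole proof of Theorem 1. Sections 3 and 4 are complements.

## 2. Proof of Theorem 1

**Upper bound.** For every cube $Q$,
$$\|f\|\ge a\Big(\frac1{|Q|}\int_Q|f|^p\Big)^{1/p}\qquad\text{and}\qquad \|f\|\ge b\,\|f\|_{L_p(Q)}.$$
Shrink $Q$ to a Lebesgue point of $|f|^p$ in the first inequality, and let $Q$ exhaust $\mathbb R^d$ in the second. With $0\cdot\infty=0$, this gives
$$\|f\|\ge\max\{a\|f\|_\infty,\;b\|f\|_p\}.\tag{1}$$
Since $f^*(t)\le\|f\|_\infty$ and $t^{1/p}f^*(t)\le\|f\|_p$, we get $\mathcal E(t)\le1/\max\{a,bt^{1/p}\}$.

**Lower bound.** Let $f\in L_p\cap L_\infty$ and $n\in\mathbb N$. Cut $\mathbb R^d$ into cells of side $1/n$ and move them apart. That is, define
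$$f_n(2nk+y)=f(k/n+y)\qquad\big(k\in\mathbb Z^d,\ y\in[0,1/n)^d\big),$$
and put $f_n=0$ elsewhere. The moved cells are disjoint, so $f_n^*=f^*$.

Let $Q$ be a cube of side $\ell$. If $\ell\ge n$, then $[f_n]_Q\le\psi(n)\|f\|_p$. If $\ell<n$, then $Q$ meets at most one moved cell. The intersection has measure at most $h^d$, where $h=\min\{\ell,1/n\}$, so
$$[f_n]_Q\le\psi(h)\,h^{d/p}\|f\|_\infty=\varphi(h)\|f\|_\infty\le\varphi(1/n)\|f\|_\infty.\tag{2}$$
Therefore
$$\|f_n\|\le\max\{\varphi(1/n)\|f\|_\infty,\;\psi(n)\|f\|_p\}\ \xrightarrow[n\to\infty]{}\ \max\{a\|f\|_\infty,\;b\|f\|_p\}.\tag{3}$$

Now let $f$ be the indicator of a set of finite measure $\tau>t$. Then $f_n^*(t)=1$, so $\mathcal E(t)\ge1/\|f_n\|$ for every $n$. By (3), $\mathcal E(t)\ge1/\max\{a,b\tau^{1/p}\}$. Let $\tau\downarrow t$. ∎

## 3. The fine index

Together, (1) and (3) say that
$$\inf\{\|g\|:g^*=f^*\}=\max\{a\|f\|_\infty,\;b\|f\|_p\}\qquad(f\in L_p\cap L_\infty).\tag{4}$$
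This also gives the refinement [1, Corollary 2.20]: in case 2, the full growth envelope is the pair $(t^{-1/p},p)$.

**Corollary 2.** *Let $a=0<b$, $0<\varepsilon<\infty$ and $0<v\le\infty$. Let $I_v(f)$ be the quasi-norm of $t^{1/p}f^*(t)$ in $L_v((0,\varepsilon),dt/t)$. An inequality $I_v(f)\le C\|f\|$ holds on $\mathcal M_{\varphi,p}$ if and only if $v\ge p$.*

*Proof.* Both $I_p(f)$ and $I_\infty(f)$ are at most $\|f\|_p$. Hence $I_v(f)\le\|f\|_p\le\|f\|/b$ for $v\ge p$.

Conversely, the inequality and (4) give $I_v(f)\le Cb\|f\|_p$ for all $f\in L_p\cap L_\infty$. For $L>0$, take $f(x)=\max\{x_1,\varepsilon e^{-L}\}^{-1/p}$ on $(0,\varepsilon)\times(0,1)^{d-1}$ and $f=0$ elsewhere. We obtain $L^{1/v}\le Cb(1+L)^{1/p}$ for all $L$, so $v\ge p$. ∎

## 4. The Besov–Morrey criteria

Two further theorems are proved in [1], namely Theorems 3.4 and 3.9. Their proofs use wavelet and atomic decompositions and an embedding theorem [4, 5]. They also use earlier results for Besov spaces [6] and classical Besov–Morrey spaces [7, 8]. We prove both theorems directly, again by testing on arrays of equal cubes. We do not treat the partial estimates for Besov–Morrey envelopes in [1].

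Normalise $\varphi(1)=1$ and write $\varphi_j=\varphi(2^{-j})$, so that $2^{-jd/p}\le\varphi_j\le1$. Let $U=[0,1)^d$, and let $|\xi|$ denote the maximum norm. The *spectrum* of a function is the support of its Fourier transform. Constants in $\lesssim$ depend only on the space and on fixed auxiliary functions.

Let $\omega$ be smooth and even, equal to $1$ on $[0,1]$, strictly decreasing on $[1,\frac32]$, and zero on $[\frac32,\infty)$. Put
$$\eta_0(\xi)=\omega(\xi_1)\cdots\omega(\xi_d),\qquad \eta_j(\xi)=\eta_0(2^{-j}\xi)-\eta_0(2^{1-j}\xi)\quad(j\ge1),$$
and $\Delta_jf=\mathcal F^{-1}(\eta_j\mathcal Ff)$. For $s\in\mathbb R$ and $0<q\le\infty$, the space $\mathcal N=\mathcal N^s_{\varphi,p,q}$ consists of the $f\in\mathcal S'$ with
$$\|f\|_{\mathcal N}=\big\|\big(2^{js}\|\Delta_jf\|\big)_{j\ge0}\big\|_{\ell_q}<\infty.$$
The other systems $(\eta_j)$ allowed in [1] give equivalent quasi-norms [4, Theorem 1.4].

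Let $1/q'=(1-1/q)_+$. Recall that a sequence $u\ge0$ lies in $\ell_{q'}$ if and only if $\sum u_j\lambda_j\le C\|\lambda\|_{\ell_q}$ for some $C$ and all finitely supported $\lambda\ge0$.

**Theorem 3.**

**(A)** *$\mathcal N\hookrightarrow L_\infty$ if and only if $(2^{-js}\varphi_j^{-1})_j\in\ell_{q'}$.*

**(B)** *Suppose $a>0$ or $p\ge1$. Put $r=2$ if $a>0$, and $r=\min\{p,2\}$ otherwise. Then $\mathcal N\subset L_1^{\rm loc}$ if and only if either $s>0$, or $s=0$ and $q\le r$.*

**(C)** *Suppose $a=0$ and $p<1$. Then $\mathcal N\subset L_1^{\rm loc}$ if and only if $(2^{-js}\varphi_j^{p-1})_j\in\ell_{q'}$.*

The necessity in (C) is left open in [1, Remark 3.10], and I know of no later proof. All the other assertions are due to [1].

The proof uses the classical devices of band-limited cut-offs, lacunary modulation and random signs. Besides the closed graph and Riesz–Thorin theorems, we need two standard inequalities.

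- *Nikol'skii's inequality* [9, §1.3.2]: $\|g\|_\infty\le C_{d,p}\|g\|_p$ for $g\in\mathcal S$ with spectrum in $\{|\xi|\le2\}$.
- *Khintchine's inequality*: the mean of a finite sum $|\sum\pm z_j|$ over all signs is at least $c(\sum|z_j|^2)^{1/2}$, with an absolute $c>0$.

Fix $\theta\in\mathcal S$ with spectrum in $\{|\xi|\le\frac18\}$ such that $\theta\ge0$ everywhere and $\theta\ge1$ on $[-1,1]^d$. For example, take $\theta(x)=2|\rho(\delta x)|^2$, where $\mathcal F\rho\in C_c^\infty$, $\rho(0)=1$ and $\delta$ is small. The numbers $\theta_m=\sup_{m+U}\theta$, $m\in\mathbb Z^d$, decay rapidly.

### 4.1. Sufficiency

Let $f\in\mathcal N$ and $\lambda_j=2^{js}\|\Delta_jf\|$, so that $\lambda\in\ell_q$. Apply Nikol'skii's inequality to $y\mapsto\theta(y)(\Delta_jf)(x+2^{-j}y)$. It gives
$$|\Delta_jf(x)|^p\lesssim\sum_m\theta_m^p\int_{m+U}|\Delta_jf(x+2^{-j}y)|^p\,dy\lesssim\varphi_j^{-p}\|\Delta_jf\|^p .$$
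For every unit cube $Q$ we also have $\|\Delta_jf\|_{L_p(Q)}\le\|\Delta_jf\|$. By Hölder's inequality, uniformly in $Q$,
$$\|\Delta_jf\|_{L_w(Q)}\lesssim2^{-js}\varphi_j^{-(1-p/w)_+}\lambda_j\qquad(1\le w\le\infty).\tag{5}$$

Recall that $f=\sum_j\Delta_jf$ in $\mathcal S'$. Summing (5) with $w=\infty$ proves sufficiency in (A). Summing it with $w=1$ proves sufficiency in (C), and in (B) when $s>0$.

There remains (B) with $s=0$ and $q\le r$. Put $g_j=\theta\Delta_jf$. Since $a>0$ or $r\le p$, (5) gives $\|g_j\|_r\lesssim\lambda_j$, and $\lambda\in\ell_r$.

Let $T_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$, with $\Delta_{-1}=0$. Its symbol equals $1$ on the spectrum of $g_j$, so $T_jg_j=g_j$. The map $(h_j)\mapsto\sum T_jh_j$ is bounded from $\ell_1(L_1)$ to $L_1$ by Young's inequality, and from $\ell_2(L_2)$ to $L_2$ by Plancherel's theorem. By Riesz–Thorin, it is bounded from $\ell_r(L_r)$ to $L_r$.

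Thus $\theta f=\sum g_j\in L_r$. The same holds for every translate of $f$, so $f\in L_1^{\rm loc}$.

### 4.2. Test functions, and necessity in (A)

Call $D\subset U$ a *$j$-set* if $D=\bigcup_{k\in K}2^{-j}(k+U)$ for some $K\subset\mathbb Z^d$. For such a set define
$$G_{j,D}(x)=\exp\big(\tfrac78\,\mathrm i\,2^jx_1\big)\sum_{k\in K}\theta(2^jx-k).$$
Its spectrum lies in $\{\frac342^j\le|\xi|\le2^j\}$, where $\eta_j=1$ and all the other $\eta_l$ vanish. Moreover,
$$\chi_D\le|G_{j,D}|\le\sum_m\theta_m\,\chi_{D+2^{-j}m}.$$
Since $\|\cdot\|^{\min\{1,p\}}$ is countably subadditive and translation invariant, $\|G_{j,D}\|\lesssim\|\chi_D\|$. Hence, for any $j$-sets $D_j$ and any finitely supported sequence $(c_j)$,
$$\Big\|\sum_jc_jG_{j,D_j}\Big\|_{\mathcal N}\lesssim\big\|\big(2^{js}c_j\|\chi_{D_j}\|\big)_j\big\|_{\ell_q}.\tag{6}$$

Suppose $\mathcal N\hookrightarrow L_\infty$. Take $D_j=2^{-j}U$, so that $\|\chi_{D_j}\|\le\varphi_j$ as in (2). Take $c_j=2^{-js}\varphi_j^{-1}\lambda_j$ with $\lambda\ge0$ finitely supported. The sum in (6) is continuous and $G_{j,D_j}(0)\ge1$. Evaluating at $0$ gives
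$$\sum_j2^{-js}\varphi_j^{-1}\lambda_j\lesssim\|\lambda\|_{\ell_q}.$$
This proves (A).

### 4.3. Necessity in (B) and (C)

By (5), $\mathcal N\hookrightarrow B^{s-d/p}_{\infty,\infty}\hookrightarrow\mathcal S'$. So a Cauchy sequence in $\mathcal N$ converges in $\mathcal S'$, and its images under each $\Delta_j$ converge pointwise. By Fatou's lemma it converges in $\mathcal N$. Thus $\mathcal N$ is complete.

Suppose $\mathcal N\subset L_1^{\rm loc}$. The closed graph theorem gives $\|f\|_{L_1(U)}\lesssim\|f\|_{\mathcal N}$. Apply this to $\sum\pm c_jG_{j,D_j}$, with $c_j\ge0$, and average over the signs. Khintchine's inequality and (6) yield
$$\int_U\Big(\sum_jc_j^2\chi_{D_j}\Big)^{1/2}\lesssim\big\|\big(2^{js}c_j\|\chi_{D_j}\|\big)_j\big\|_{\ell_q}.\tag{7}$$

We test (7) on the periodic $j$-sets
$$P_{\nu,j}=\bigcup_{k\in\{0,\dots,2^\nu-1\}^d}(2^{-\nu}k+2^{-j}U),\qquad0\le\nu\le j.$$
They have measure $2^{(\nu-j)d}$ and satisfy
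$$\|\chi_{P_{\nu,j}}\|\lesssim\varphi_j+|P_{\nu,j}|^{1/p}.\tag{8}$$
To see this, write $P=P_{\nu,j}$ and let $Q$ have side $\ell$.

- If $\ell\le2^{-\nu}$, then $Q$ meets at most $2^d$ of the small cubes. So $[\chi_P]_Q\le2^{d/p}\varphi_j$, as in (2).
- If $2^{-\nu}\le\ell\le1$, then $Q$ meets at most $(3\cdot2^\nu\ell)^d$ of them. So $|P\cap Q|\le3^d|P||Q|$ and $[\chi_P]_Q\le3^{d/p}|P|^{1/p}$.
- If $\ell\ge1$, then $[\chi_P]_Q\le\psi(1)|P|^{1/p}=|P|^{1/p}$.

**Necessity in (B).** With every $D_j=U$, (7) gives $\|c\|_{\ell_2}\lesssim\|(2^{js}c_j)\|_{\ell_q}$. Hence either $s>0$, or $s=0$ and $q\le2$.

It remains to show that $q\le p$ when $s=a=0$. Fix $m\in\mathbb N$, put $M=2^{md}$, and choose $J\ge m$ with $\varphi_J\le M^{-1/p}$. The cube $U$ is tiled by $M$ translates of $P_{J-m,J}$, each of which is a $j$-set for every $j\ge J$. Use them as $D_{J+1},\dots,D_{J+M}$, with coefficients $1$. Then (7) and (8) give $1\lesssim M^{1/q-1/p}$. Letting $m\to\infty$ proves $q\le p$.

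**Necessity in (C).** Put $u_j=2^{-js}\varphi_j^{p-1}$. Since $2^{-jd}\le\varphi_j^p\le1$, we can choose $D_j$ among the $P_{\nu,j}$ so that
$$\varphi_j^p\le|D_j|\le2^d\varphi_j^p.$$
Then $|D_j|\to0$, and $\|\chi_{D_j}\|\lesssim\varphi_j$ by (8). With a single term, (7) gives $u_j\lesssim1$. As $\varphi_j^{p-1}\to\infty$, this forces $s>0$.

Let $j_0=0$, and let $j_{k+1}$ be the first $j>j_k$ with $|D_j|\le|D_{j_k}|/3$. The sets $D_{j_k}\setminus\bigcup_{l>k}D_{j_l}$ are pairwise disjoint, and the $k$-th has measure at least $|D_{j_k}|/2$. For finitely supported $\lambda\ge0$, take $c_{j_k}=2^{-j_ks}\varphi_{j_k}^{-1}\lambda_k$ and all other $c_j=0$. Integrating in (7) only over these disjoint sets, we get
$$\sum_ku_{j_k}\lambda_k\lesssim\|\lambda\|_{\ell_q}.$$
Thus $(u_{j_k})_k\in\ell_{q'}$.

For $j_k\le j<j_{k+1}$ we have $|D_j|>|D_{j_k}|/3$, so $\varphi_j\gtrsim\varphi_{j_k}$. Since $p<1$, it follows that
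$$u_j\lesssim2^{-(j-j_k)s}u_{j_k}.$$
As $s>0$, we conclude that $u\in\ell_{q'}$. ∎

## References

1. D. D. Haroske, S. D. Moura, L. Skrzypczak, *On a bridge connecting Lebesgue and Morrey spaces in view of their growth properties*, Anal. Appl. 22 (2024), no. 4, doi:10.1142/S0219530523500379; arXiv:2305.00055.
2. D. D. Haroske, S. D. Moura, *Some specific unboundedness property in smoothness Morrey spaces. The non-existence of growth envelopes in the subcritical case*, Acta Math. Sin. (Engl. Ser.) 32 (2016), 137–152.
3. O. Karlovych, E. Shargorodsky, *Morrey spaces over the unit circle cannot be renormed to become rearrangement-invariant*, arXiv:2504.03366.
4. S. Nakamura, T. Noi, Y. Sawano, *Generalized Morrey spaces and trace operator*, Sci. China Math. 59 (2016), 281–336.
5. D. D. Haroske, S. D. Moura, L. Skrzypczak, *Wavelet decomposition and embeddings of generalised Besov–Morrey spaces*, Nonlinear Anal. 214 (2022); arXiv:2009.03273.
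6. W. Sickel, H. Triebel, *Hölder inequalities and sharp embeddings in function spaces of $B^s_{pq}$ and $F^s_{pq}$ type*, Z. Anal. Anwend. 14 (1995), 105–140.
7. D. D. Haroske, S. D. Moura, L. Skrzypczak, *Smoothness Morrey spaces of regular distributions, and some unboundedness property*, Nonlinear Anal. 139 (2016), 218–244.
8. D. D. Haroske, S. D. Moura, L. Skrzypczak, *Some embeddings of Morrey spaces with critical smoothness*, J. Fourier Anal. Appl. 26 (2020); arXiv:1905.09703.
9. H. Triebel, *Theory of Function Spaces*, Birkhäuser, Basel, 1983.
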